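\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\iN}{\mathbin{\lrcorner}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\title{A short proof that the two notions of observable form
agree in the Lepage--Dedecker theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
{\bf Abstract}
\end{center}
H\'elein and Kouneiher compared two definitions of an observable
$(n-1)$-form on a multisymplectic manifold, one based on the dynamics and the
other on symmetries, and proved that they agree on open subsets of
$\Lambda^nT^*\cN$. We prove their theorem by making two substitutions in a
single identity. The same computation describes the observable forms of the
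de Donder--Weyl theory, where the two definitions differ.

\section{Introduction}

In the multisymplectic description of a field theory, a solution is an
$n$-dimensional submanifold $\Gamma$ of a manifold $\cM$ which carries a closed
non degenerate $(n+1)$-form $\Omega$. The Hamilton equation reads
$X\iN\Omega=(-1)^nd\mathcal{H}$, where $X$ is an $n$-vector tangent to
$\Gamma$. In order to regard an $(n-1)$-form $F$ as an observable, one may ask
that its rate of change $dF(X)$ be determined by $X\iN\Omega$, for generic
decomposable $X$. One may also ask that $dF+\xi\iN\Omega=0$ for some vector
field $\xi$. F.~H\'elein and J.~Kouneiher \cite{HK} call $F$ {\em observable}
in the first case and {\em algebraic observable} in the second. The second
condition implies the first. Their main result \cite[Theorem 5.1]{HK} is that
the converse holds on any open subset of $\Lambda^nT^*\cN$, the phase space of
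the Lepage--Dedecker theory.\\

\noindent
The only proof known to us is theirs (see also the earlier version \cite{HK0},
and \cite{Vey} for a survey). It begins by constructing, through successive
perturbations, a frame all of whose coordinate $n$-vectors are generic. It then
extends the hypothesis to a family of affine spaces of decomposable
$n$-vectors, computes $X\iN\Omega$ on each of them, and removes the terms of
$dF$ containing several momenta by a case analysis of determinants. Lastly the
information obtained on these affine spaces has to be put together.\\

\noindent
The proof given in Section 3 needs no generic frame, no determinant and no
expression for the components of $X\iN\Omega$. It rests on one observation. If
$Y$ is a factor of $X$ and $\beta$ is an $(n+1)$-form on $\cN$, then
$Y\iN\beta$ is a momentum, and adding this momentum to another factor of $X$
leaves $X\iN\Omega$ unchanged. The resulting constraint on $dF$ is the identity
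(\ref{key}) below. It is polynomial in $Y$, so that genericity plays no further
role, and two choices of $(Y,\beta)$ in it produce $\xi$.\\

\noindent
Two ingredients are taken from \cite{HK}: we vary $X$ in the momentum
directions only, and we continue a polynomial identity from an open set.
Testing a function along well chosen lines is also the usual way to study
quasiaffine functions, see for instance \cite{BDS}. A related statement, for a
fixed Hamiltonian on a fibered graded Dirac manifold, is due to M.~de Le\'on
and R.~Izquierdo-L\'opez \cite[Lemma 4.2.1]{dLI}. Our proofs do not rely on any
result of these papers.\\

\noindent
Section 4 is not needed for the main theorem. There we apply the same
computation to the de Donder--Weyl manifold and to the Lepage manifolds which
lie between it and $\Lambda^nT^*\cN$. This shows at which point the two notions
separate. It also gives a proof of \cite[Theorem 5.2]{HK}, one half of which is
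left to the reader in that paper.

\subsection{Notations}

All manifolds and forms are smooth. The interior product of a multivector $X$
with a form $\mu$ is defined by $(X\iN\mu)(Z)=\mu(X\wedge Z)$. Given
coordinates $q^\alpha$, we write $\partial_\alpha:=\partial/\partial q^\alpha$.
A {\em multi-index} $I=(i_1,\dots,i_s)$ is a list of distinct indices, and
$dq^I:=dq^{i_1}\wedge\cdots\wedge dq^{i_s}$. The underlying set is also denoted
by $I$. Sums over $I$ run over increasing multi-indices of length $n$.

\section{Basic facts about observable forms}

\subsection{Definitions}

Let $n\geq1$ and let $\Omega$ be a closed $(n+1)$-form on $\cM$ which is non
degenerate, i.e.\ such that $\xi\longmapsto\xi\iN\Omega$ is injective on each
tangent space. Let $D^n_m\cM\subset\Lambda^nT_m\cM$ be the set of
decomposable $n$-vectors $X_1\wedge\cdots\wedge X_n$ at $m$. The following
notions are those of \cite{HK}.

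\begin{defi}
A form $a\in\Lambda^nT^*_m\cM$ is {\bf copolar} if, for some open dense subset
$\cO$ of $D^n_m\cM$,
\begin{equation}\label{copolar}
\forall X,\widetilde X\in\cO,\qquad
X\iN\Omega=\widetilde X\iN\Omega\ \Longrightarrow\ a(X)=a(\widetilde X).
\end{equation}
It is {\bf algebraic copolar} if $a+\xi\iN\Omega=0$ for some $\xi\in T_m\cM$.
\end{defi}

\begin{defi}
An $(n-1)$-form $F$ on $\cM$ is {\bf observable} (resp.\ {\bf algebraic
observable}) if $dF_m$ is copolar (resp.\ algebraic copolar) at every point
$m$. These forms make up the set $\mathfrak{P}^{n-1}\cM$ (resp.\
$\mathfrak{P}^{n-1}_0\cM$). When the two sets are equal, $\cM$ is said to be
{\bf pataplectic}.
\end{defi}

\noindent {\bf Remark} --- An algebraic copolar form is copolar, because
$(\xi\iN\Omega)(X)=(-1)^n(X\iN\Omega)(\xi)$. Moreover
$\xi\longmapsto\xi\iN\Omega$ is an injective morphism of vector bundles. So if
$F$ is algebraic observable, the solution $\xi$ of $dF+\xi\iN\Omega=0$ is
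unique and is a smooth vector field.

\subsection{The Lepage--Dedecker manifold}

Let $\cN$ be a manifold of dimension $n+k$, where $k\geq0$. Coordinates
$q^\alpha$ on $\cN$ induce coordinates $(q^\alpha,p_I)$ on $\Lambda^nT^*\cN$,
in which the canonical forms are
\[
\theta=\sum_Ip_I\,dq^I\qquad\hbox{and}\qquad
\Omega=d\theta=\sum_Idp_I\wedge dq^I.
\]
A vector is {\em vertical} if it is a combination of the
$\partial/\partial p_I$. A form is {\em semi-basic} if it involves only the
$dq^\alpha$ or, equivalently, if its interior product with every vertical
vector vanishes. To a semi-basic $n$-form $\pi=\sum_I\pi_I\,dq^I$ we associate
the vertical vector $\widehat\pi:=\sum_I\pi_I\,\partial/\partial p_I$. Every
vertical vector is obtained in this way, and
\begin{equation}\label{hat}
\widehat\pi\iN\Omega=\pi,\qquad\hbox{hence}\qquad
\widehat\pi\iN(\xi\iN\Omega)=-\,\xi\iN\pi\quad\hbox{for any vector }\xi.
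\end{equation}
In particular $\Omega$ is non degenerate: if $\xi\iN\Omega=0$, the second
relation shows that $\xi$ is vertical, and then the first one gives $\xi=0$.

\section{The Lepage--Dedecker case}

\begin{theo}[H\'elein--Kouneiher]\label{main}
On an open subset $\cM$ of $\Lambda^nT^*\cN$ every copolar $n$-form is
algebraic copolar. Consequently
$\mathfrak{P}^{n-1}\cM=\mathfrak{P}^{n-1}_0\cM$.
\end{theo}
{\em Proof} --- Fix $m\in\cM$ and a copolar form $a$ at $m$. If $n=1$ or $k=0$,
then $T_m\cM$ and $\Lambda^nT_m^*\cM$ have the same dimension, so the injection
$\xi\longmapsto\xi\iN\Omega$ is onto. Assume now that $n\geq2$ and $k\geq1$.
For a semi-basic $n$-form $\pi$ we set
\[
A(\pi):=\widehat\pi\iN a.
\]
Our aim is to find a vector $\xi$ such that $A(\pi)=\xi\iN\pi$ for all $\pi$.\\

\noindent {\em Step 1} --- We claim that, for every $Y\in T_m\cM$ and every
semi-basic $(n+1)$-form $\beta$,
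\begin{equation}\label{key}
Y\iN A(Y\iN\beta)=0.
\end{equation}
Take vectors $X_1,Y,X_3,\dots,X_n$, let $Z:=X_3\wedge\cdots\wedge X_n$ (so
$Z=1$ if $n=2$) and $\pi:=Y\iN\beta$, and consider
\[
X:=X_1\wedge Y\wedge Z,\qquad X':=\widehat\pi\wedge Y\wedge Z.
\]
By (\ref{hat}) we have $X'\iN\Omega=(Y\wedge Z)\iN\pi$, which vanishes since
$Y\iN\pi=0$. Furthermore $X+tX'=(X_1+t\widehat\pi)\wedge Y\wedge Z$ is
decomposable. If $X\in\cO$, then $X+tX'\in\cO$ for small $t$, and
(\ref{copolar}) gives $a(X')=0$. So $a(X')$, which is a polynomial in
$(X_1,Y,X_3,\dots,X_n)$, vanishes on a non empty open subset of $(T_m\cM)^n$.
Hence it vanishes identically, and this is (\ref{key}).\\

\noindent {\em Step 2} --- Let $I$ be a multi-index of length $n$ and choose
$l\notin I$. Apply (\ref{key}) to $\beta=dq^l\wedge dq^I$ and to any $Y$ such
that $dq^l(Y)=1$ and $dq^i(Y)=0$ for all $i\in I$. Then $Y\iN\beta=dq^I$, so
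that $Y\iN A(dq^I)=0$. These vectors $Y$ span the common kernel of the $dq^i$,
$i\in I$. Therefore the $(n-1)$-form $A(dq^I)$ involves only these $n$
covectors, which means that
\begin{equation}\label{xiI}
A(dq^I)=\xi_I\iN dq^I\qquad\hbox{for a unique vector}\quad
\xi_I=\sum_{i\in I}\xi_I^i\,\partial_i.
\end{equation}
By uniqueness, $\xi_I$ does not depend on the ordering of $I$.\\

\noindent {\em Step 3} --- Suppose that $I=(j,J)$ and $I'=(l,J)$ with
$j\neq l$. Apply (\ref{key}) to $\beta=dq^j\wedge dq^l\wedge dq^J$ and
$Y=\partial_j+\partial_l$. Here $Y\iN\beta=dq^{I'}-dq^I$ and
$Y\iN dq^I=Y\iN dq^{I'}=dq^J$, so by (\ref{xiI})
\[
0=Y\iN\left(\xi_{I'}\iN dq^{I'}-\xi_I\iN dq^I\right)
=(\xi_I-\xi_{I'})\iN dq^J.
\]
Thus $\xi^i_I=\xi^i_{I'}$ for all $i\in J$. Given two sets of $n$ indices which
contain $i$, we can pass from one to the other by exchanging the remaining
indices one at a time. So $\xi^i:=\xi^i_I$ does not depend on $I\ni i$, and the
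vector $\xi:=\sum_i\xi^i\partial_i$ satisfies $A(\pi)=\xi\iN\pi$ for all
$\pi$.\\

\noindent {\em Conclusion} --- Let $b:=a+\xi\iN\Omega$. By (\ref{hat}) we have
$\widehat\pi\iN b=A(\pi)-\xi\iN\pi=0$ for all $\pi$, so $b$ is semi-basic.
Hence $b=\widehat b\iN\Omega$ and $a+(\xi-\widehat b)\iN\Omega=0$. The equality
of the two sets of $(n-1)$-forms follows by taking $a=dF_m$ and using the
Remark of Section 2.1. \bbox

\noindent {\bf Remark} --- The density of $\cO$ was not used. It is enough that
(\ref{copolar}) hold on some non empty open subset of $D^n_m\cM$.

\section{The de Donder--Weyl case}

Assume now that $\cN=\mathcal{X}\times\mathcal{Y}$, with coordinates
$q^\mu=x^\mu$ ($1\leq\mu\leq n$) on $\mathcal{X}$ and $q^{n+i}=y^i$
($1\leq i\leq k$) on $\mathcal{Y}$. We speak accordingly of $x$-indices and of
$y$-indices, and we set $\omega:=dx^1\wedge\cdots\wedge dx^n$. Fix an integer
$r\geq1$ and call a multi-index {\em allowed} if it contains at most $r$
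$y$-indices. Let $\cM^r$ be the subbundle of $\Lambda^nT^*\cN$ on which $p_I=0$
whenever $I$ is not allowed. The de Donder--Weyl manifold is $\cM^1$.\\

\noindent
We keep the notation $\Omega$ for the restriction of $\Omega$ to $\cM^r$.
Relations (\ref{hat}) hold on $\cM^r$ for {\em allowed} $\pi$, i.e.\ for
combinations of the $dq^I$ with $I$ allowed. Every index belongs to an allowed
multi-index of length $n$, so $\Omega$ is still non degenerate. If
$r\geq\min(n,k)$, then $\cM^r=\Lambda^nT^*\cN$ and Theorem \ref{main} applies.
We therefore suppose that
\[
1\leq r<\min(n,k).
\]

\subsection{All copolar $n$-forms}

\begin{lemm}\label{pointwise}
An $n$-form $a$ at a point of $\cM^r$ is copolar if and only if
$a+\xi\iN\Omega$ is semi-basic for some $\xi=\sum_\alpha\xi^\alpha\partial_\alpha$.
\end{lemm}
{\em Proof} --- For the ``if'' part we follow \cite[Paragraph 4.1.2]{HK}. Let
$\cO$ be the open dense set of decomposable $X$ such that $\omega(X)\neq0$. The
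projection to $\cN$ of such an $X$ can be written as
\[
\omega(X)\bigwedge_{\mu=1}^n\Big(\partial_\mu+\sum_iu^i_\mu\,\partial_{n+i}\Big),
\qquad\hbox{where}\quad
\omega(X)\,u^i_\mu=\big(dy^i\wedge(\partial_\mu\iN\omega)\big)(X).
\]
By (\ref{hat}), $X\iN\Omega$ determines $\pi(X)$ for every allowed $\pi$. So it
determines this projection, and with it the value on $X$ of any semi-basic
$n$-form. It also determines $(\xi\iN\Omega)(X)$.\\

\noindent
For the ``only if'' part we repeat the proof of Theorem \ref{main}. Step 1 is
valid for $\beta=dq^S$ with $S$ allowed, because $Y\iN\beta$ is then allowed.
Step 2 requires, for each allowed $I$, one index $l\notin I$ such that
$I\cup\{l\}$ is allowed. We take an $x$-index if one is missing from $I$, and
any $y$-index otherwise. Step 3 gives $\xi^i_I=\xi^i_{I'}$ for each exchange
which keeps $i$ and for which $I\cup I'$ is allowed.

These exchanges suffice. They let us replace each $y$-index of $I$ other than
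$i$ by a missing $x$-index. If $i$ is an $x$-index, we arrive at
$\{1,\dots,n\}$. Otherwise we arrive at a subset of the allowed set
$\{1,\dots,n,i\}$, and two distinct such subsets differ by one exchange. Thus
$A(\pi)=\xi\iN\pi$ for all allowed $\pi$, and as before $a+\xi\iN\Omega$ is
semi-basic. \bbox

\noindent
What fails on $\cM^r$ is only the last move of the proof of Theorem \ref{main}:
a semi-basic $n$-form $b$ is algebraic copolar only if it is allowed. Indeed if
$b=\eta\iN\Omega$, then (\ref{hat}) forces $\eta$ to be vertical.

\subsection{All observable $(n-1)$-forms}

\begin{theo}\label{dDW}
The manifold $\cM^r$ is not pataplectic. Its observable $(n-1)$-forms are
exactly the restrictions of the algebraic observable $(n-1)$-forms of
$\Lambda^nT^*\cN$.
\end{theo}
{\em Proof} --- Let $f$ be a function on $\cN$, compactly supported in a chart
and equal to $y^1$ near some point. The differential of
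\[
f\,dy^2\wedge\cdots\wedge dy^{r+1}\wedge dx^{r+2}\wedge\cdots\wedge dx^n
\]
is semi-basic, but it is not allowed near that point. So this form is
observable and is not algebraic observable. (For $r=1$ this example is in
\cite{He}.)

If $\widetilde F$ is algebraic observable on $\Lambda^nT^*\cN$, then at each
point $d\widetilde F=-\xi\iN\Omega-\pi$, where $\xi$ is a combination of the
$\partial_\alpha$ and $\pi$ is semi-basic. The $\partial_\alpha$ are tangent to
$\cM^r$, so the restriction of $\widetilde F$ is observable by Lemma
\ref{pointwise}. Conversely let $F$ be observable on $\cM^r$.\\

\noindent {\em Step 1} --- By Lemma \ref{pointwise},
\begin{equation}\label{dF}
dF=\sum_{I\ \mathrm{allowed}}dp_I\wedge(\xi\iN dq^I)
+\hbox{a semi-basic form}.
\end{equation}
Here $\xi=\xi(q,p)\in T_q\cN$ is characterized by the relations
$\widehat\pi\iN dF=\xi\iN\pi$, so it is smooth and does not depend on the
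coordinates. We show that it does not depend on $p$ either. (The corresponding
fact for Hamiltonian vector fields is well known, see e.g.\ \cite{FS}.) The
terms of $d(dF)=0$ which contain two $dp$'s give, for all allowed $I$ and $I'$,
\begin{equation}\label{closed}
\frac{\partial\xi}{\partial p_{I'}}\iN dq^I
=\frac{\partial\xi}{\partial p_I}\iN dq^{I'}.
\end{equation}
Fix $I$ and an index $\alpha$. Suppose that there is an index $l\notin I$ such
that one of $\alpha,l$ is an $x$-index and the other a $y$-index. Complete
$\{\alpha,l\}$ by $x$-indices to an allowed $I'$. Since $dq^l$ does not occur
on the left of (\ref{closed}), the coefficient of
$dq^{I'\setminus\{\alpha\}}$ gives $\partial\xi^\alpha/\partial p_I=0$.

Such an $l$ exists if $\alpha$ is an $x$-index, because $r<k$. It also exists
if $\alpha$ is a $y$-index and $I\neq\{1,\dots,n\}$. Finally, for
$I=\{1,\dots,n\}$ the left hand side of (\ref{closed}) vanishes for every $I'$
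by the first case, whence $\partial\xi/\partial p_I=0$. So $\xi$ is a vector
field on $\cN$.\\

\noindent {\em Step 2} --- The form $P:=\sum_Ip_I\,\xi\iN dq^I=\xi\iN\theta$ is
globally defined on $\Lambda^nT^*\cN$, and in each chart $dP+\xi\iN\Omega$ is
semi-basic. By (\ref{dF}) the differential of $G:=F-P_{|\cM^r}$ is semi-basic.
Let $\sigma:\Lambda^nT^*\cN\longrightarrow\cM^r$ be the bundle projection which
replaces $p_I$ by $0$ whenever $I$ is not allowed. Then
$\widetilde F:=P+\sigma^*G$ restricts to $F$ on $\cM^r$, and
$d\widetilde F+\xi\iN\Omega$ is semi-basic. By (\ref{hat}), $\widetilde F$ is
algebraic observable. \bbox

\end{document}
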